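# Endpoint Sobolev continuity of the fractional maximal operator by dominated convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<\beta<1$ and $q=1/(1-\beta)$, and let $M$ be the uncentered fractional maximal operator of order $\beta$ on the line. Madrid proved that $f\mapsto (Mf)'$ is continuous from $W^{1,1}(\mathbb R)$ to $L^q(\mathbb R)$. We give a short proof from first principles. For each nonnegative $g\in L^1$ we write down one integrable function that dominates $|(Mf)'|^q$ for all $f$ with $|f'|\le g$. Continuity then follows from one application of the dominated convergence theorem. Boundedness, which earlier proofs take as an input, is a by-product.

## 1. Introduction

Fix $0<\beta<1$ and $q=1/(1-\beta)$. Functions in $W^{1,1}=W^{1,1}(\mathbb R)$ are identified with their continuous representatives. We write $\|f\|=\|f\|_1+\|f'\|_1$ and recall that $\|f\|_\infty\le\|f'\|_1$. For compact intervals $I$ of positive length, put

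$$
\Phi_f(I)=|I|^{\beta-1}\int_I|f|,\qquad Mf(x)=\sup_{I\ni x}\Phi_f(I).
$$

The operator $\widetilde M_\beta$ of [8] is $2^{-\beta}M$. We prove the main theorem of that paper, which answered a question of Carneiro, Madrid and Pierce [4].

**Theorem 1** (Madrid [8]). *The map $f\mapsto(Mf)'$ is continuous from $W^{1,1}(\mathbb R)$ to $L^q(\mathbb R)$.*

### Previous proofs

Madrid's proof rests on the theorem of Carneiro and Madrid [3] that $Mf$ is absolutely continuous and

$$
\|(Mf)'\|_q\le 8^{1/q}\|f'\|_1. \tag{1}
$$

It also uses approximate differentiability, the continuity of $f\mapsto|f|$ on $W^{1,1}$, and the Brezis–Lieb lemma. It treats a compact set and its complement separately. On the complement it combines (1) with a monotonicity analysis of the optimal intervals.

Beltran and Madrid [2] replaced the last step by a tail estimate that holds in any dimension, given the analogue of (1). Weigt [10] proved that analogue in all dimensions. Beltran, González-Riquelme, Madrid and Weigt [1] then obtained continuity in all dimensions, for both the centered and the uncentered operator. Every proof of Theorem 1 that I know starts from a separately proved boundedness theorem, and then needs both a local argument and a tail argument.

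### What is new

The following domination principle replaces the boundedness theorem, the local estimate and the tail estimate.

**Proposition 2.** *For every $0\le g\in L^1(\mathbb R)$ there is $0\le H\in L^1(\mathbb R)$, with $\int H\le C_\beta\|g\|_1^q$, such that*

$$
|(Mf)'(x)|^q\le H(x)
$$

*whenever $f\in W^{1,1}$, $|f'|\le g$ a.e., and $Mf$ is differentiable at $x$.*

Taking $g=|f'|$ recovers (1) on $W^{1,1}$, with a worse constant. The familiar pointwise bound $|(Mf)'|\le Mg$ does not give the proposition, because $(Mg)^q\ge c/|x|$ near infinity unless $g=0$.

Sections 2–4 prove Proposition 2 and Theorem 1 using only textbook real analysis. No result about maximal functions is quoted there, and none of the auxiliary tools listed above is needed. An independent appendix shortens the proof of the second, discrete, theorem of [8].

**Credit.** The facts in Section 2 are known, and we include their proofs. The derivative formula and the compactness argument for pointwise convergence go back to Luiro [7]; see also [4]. The bound for the derivative by an average of $|f|$ is due to Kinnunen and Saksman [6]. Beltran and Madrid [2] used it for a dominated convergence proof in $\mathbb R^d$ when $1\le\beta<d$, a range that is empty on the line. The oscillation forced by an optimal ball is exploited in [1, 10]. Dyadic partitions into pieces of equal mass are a standard device, familiar from the Christ–Kiselev lemma [5].

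## 2. Optimal intervals

Call $I\ni x$ *optimal for $f$ at $x$* if $\Phi_f(I)=Mf(x)$. Bounding $\int_I|f|$ by $|I|\,\|f\|_\infty$ and by $\|f\|_1$ gives

$$
\Phi_f(I)\le\|f\|\min\big(|I|^\beta,|I|^{\beta-1}\big)\le\|f\|. \tag{2}
$$

**Lemma 3.** *Let $0\ne f\in W^{1,1}$.*

**(a)** *If $I_j\ni x$ and $\Phi_f(I_j)\to Mf(x)$, then along a subsequence the endpoints of $I_j$ converge to those of an interval that is optimal at $x$. In particular, optimal intervals exist.*

**(b)** *If $I=[a,b]$ is optimal at $x$ and $A=|I|^{-1}\int_I|f|$, then $|f(a)|,|f(b)|\le(1-\beta)A$.*

**(c)** *$Mf$ is locally Lipschitz. If it is differentiable at $x$, then for every interval $I=[a,b]$ that is optimal at $x$,*

$$
(Mf)'(x)=|I|^{\beta-1}\big(|f(b)|-|f(a)|\big). \tag{3}
$$

*Proof.* (a) Since $Mf(x)>0$, (2) keeps the lengths $|I_j|$ away from $0$ and $\infty$. The intervals all contain $x$, so a subsequence converges to an interval of positive length containing $x$. It is optimal because $\Phi_f$ is continuous in the endpoints.

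(b) Moving $b$ to the right cannot increase $\Phi_f$, so

$$
0\ge\partial_b\Phi_f([a,b])=|I|^{\beta-1}\big(|f(b)|-(1-\beta)A\big).
$$

The argument at $a$ is symmetric.

(c) For every $t$,

$$
Mf(x+t)\ge|I|^{\beta-1}\int_{a+t}^{b+t}|f|,
$$

with equality at $t=0$. If $Mf$ is differentiable at $x$, the two sides therefore have the same derivative at $t=0$, which is (3).

At any $x$, the same inequality gives $Mf(x)-Mf(x+t)\le|I|^{\beta-1}\|f\|_\infty|t|$. For $x$ in a bounded set we have $Mf(x)\ge\Phi_f(K)>0$ for one large interval $K$, so (2) bounds $|I|$ from below uniformly in $x$. Exchanging the roles of $x$ and $x+t$ shows that $Mf$ is Lipschitz on that set. ∎

By (c), $Mf$ is differentiable a.e., and its pointwise derivative is its weak derivative.

## 3. Proof of Proposition 2

The case $g=0$ is trivial, so by homogeneity assume $\int g=1$. For each $n\ge1$, cut $\mathbb R$ into $2^n$ consecutive intervals on each of which $g$ has integral $2^{-n}$. Call them the *pieces of generation $n$*, and let $\mathcal D_n$ be the set of bounded ones. Define

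$$
H(x)=\Big(\frac2\beta\Big)^q\sum_{n\ge1}2^{-nq}\sum_{J\in\mathcal D_n}\frac{|J|}{\big(|J|+\operatorname{dist}(x,J)\big)^2}.
$$

Each term of the inner sum has integral $3$ over $\mathbb R$. Since $q>1$,

$$
\int H\le3\Big(\frac2\beta\Big)^q\sum_{n\ge1}2^{n(1-q)}=:C_\beta<\infty.
$$

Now let $0\ne f\in W^{1,1}$ satisfy $|f'|\le g$, and let $Mf$ be differentiable at $x$. Take an optimal interval $I=[a,b]$ at $x$, let $A$ be the mean of $|f|$ on $I$, and set

$$
h=\big(|f|-(1-\beta)A\big)_+ .
$$

The mean of $h$ on $I$ is at least $\beta A$. Lemma 3(b) and (3) give $|(Mf)'(x)|\le|I|^{\beta-1}A$. Hence, by Jensen's inequality,

$$
|(Mf)'(x)|^q\le\frac{A^q}{|I|}\le\frac1{\beta^q|I|^2}\int_Ih^q. \tag{4}
$$

Because $|f'|\le g$, we have $h\le\|f\|_\infty\le1$, and $h$ oscillates by at most $2^{-n}$ on each piece of generation $n$. Also $h(a)=h(b)=0$ by Lemma 3(b).

Given $y\in I$ with $h(y)>0$, choose $n\ge1$ with $2^{-n}<h(y)\le2^{1-n}$, and a piece $J\ni y$ of generation $n$. Then $h>0$ throughout $J$. Thus $J$ contains neither $a$ nor $b$, and so $J\subset I$. This proves that

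$$
h^q\le2^q\sum_{n\ge1}2^{-nq}\sum_{J\in\mathcal D_n,\ J\subset I}\mathbf 1_J\qquad\text{on }I.
$$

Inserting this in (4) gives

$$
|(Mf)'(x)|^q\le\Big(\frac2\beta\Big)^q\sum_{n\ge1}2^{-nq}\sum_{J\in\mathcal D_n,\ J\subset I}\frac{|J|}{|I|^2}\le H(x),
$$

since $|I|\ge|J|+\operatorname{dist}(x,J)$ whenever $I$ contains both $J$ and $x$. ∎

## 4. Proof of Theorem 1

Proposition 2 with $g=|f'|$ gives $\|(Mf)'\|_q^q\le C_\beta\|f'\|_1^q$. So the map takes values in $L^q$ and is continuous at $0$.

Let $f_j\to f\ne0$ in $W^{1,1}$. It suffices to show that every subsequence has a further subsequence along which $(Mf_j)'\to(Mf)'$ in $L^q$. We may therefore assume that all $f_j\ne0$ and that $\sum_j\|f_j-f\|<\infty$.

*Pointwise convergence.* At almost every $x$, the function $Mf$ and all the $Mf_j$ are differentiable. Fix such an $x$, and let $I_j=[a_j,b_j]$ be optimal for $f_j$ at $x$. By (2), $|\Phi_{f_j}(I)-\Phi_f(I)|\le\|f_j-f\|$ for all $I$. Hence

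$$
Mf(x)\ge\Phi_f(I_j)\ge Mf_j(x)-\|f_j-f\|\ge Mf(x)-2\|f_j-f\|.
$$

By Lemma 3(a), every subsequence of $(I_j)$ has a further subsequence converging to an interval $I=[a,b]$ that is optimal for $f$ at $x$. Along it, (3) and the uniform convergence $f_j\to f$ give

$$
(Mf_j)'(x)=|I_j|^{\beta-1}\big(|f_j(b_j)|-|f_j(a_j)|\big)\longrightarrow|I|^{\beta-1}\big(|f(b)|-|f(a)|\big)=(Mf)'(x).
$$

Therefore the whole sequence $(Mf_j)'(x)$ converges to $(Mf)'(x)$.

*Domination.* The function $g=|f'|+\sum_j|f_j'-f'|$ is integrable, and it dominates $|f'|$ and every $|f_j'|$. Proposition 2 provides $H\in L^1$ with

$$
|(Mf_j)'-(Mf)'|^q\le2^qH\quad\text{a.e., for all }j.
$$

The dominated convergence theorem completes the proof. ∎

## Appendix. The discrete theorem of [8]

Nothing above depends on this appendix. For $f:\mathbb Z\to\mathbb R$, write $f'(n)=f(n+1)-f(n)$ and $\operatorname{Var}f=\sum_n|f'(n)|$. The norm of $BV(\mathbb Z)$ is $|f(-\infty)|+\operatorname{Var}f$. For integers $r\ge0$, set

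$$
A_rf(n)=\frac1{2r+1}\sum_{|i-n|\le r}|f(i)|,\qquad\mathcal Mf(n)=\sup_{r\ge0}A_rf(n).
$$

**Theorem 4** (Madrid [8]). *The map $\mathcal M:BV(\mathbb Z)\to BV(\mathbb Z)$ is continuous.*

Here, as in [8], we do quote a boundedness result. Temur [9] proved that $\operatorname{Var}\mathcal Mf\le T\operatorname{Var}f$ for all $f\in BV(\mathbb Z)$, with an absolute constant $T$. We replace the inductive selection of local extrema in [8] by one inequality.

*Proof.* Put $V_k(f)=\sum_{n\ge k}|f'(n)|$. We claim that

$$
\sum_{n\ge k}\big((\mathcal Mf)'(n)\big)_+\le(3T+2)V_k(f). \tag{5}
$$

To prove this, we may translate and replace $f$ by $|f|$, so assume $k=0$ and $f\ge0$. Let $V=V_0(f)$ and $c=\inf_{i\ge0}f(i)$. For $n\ge0$, let $N(n)=\max_{r\le n}A_rf(n)$.

Define $\varphi(i)=f(i)-c+V$ for $i\ge0$ and $\varphi(i)=0$ for $i<0$. Then $V\le\varphi(i)\le2V$ for $i\ge0$, and $\operatorname{Var}\varphi\le3V$. For $n\ge0$ we have $A_n\varphi(n)\ge V$, and each further increase of the radius adds two values whose mean is at most $V$. Thus $\mathcal M\varphi(n)=N(n)-c+V$, and Temur's bound gives $\sum_{n\ge0}|N'(n)|\le3TV$.

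Fix $n\ge0$. If $r\le n+1$, then $A_rf(n+1)\le N(n+1)\le\mathcal Mf(n)+|N'(n)|$. If $r>n+1$, use

$$
(2r+1)A_rf(n+1)=(2r-1)A_{r-1}f(n)+f(n+r)+f(n+r+1).
$$

Since $f(n)\le\mathcal Mf(n)$, each of the last two terms is at most $\mathcal Mf(n)+\sum_{i=n}^{n+r}|f'(i)|$. In this sum $i+1\le2r+1$. The two cases together give

$$
(\mathcal Mf)'(n)\le|N'(n)|+2\sum_{i\ge n}\frac{|f'(i)|}{i+1}.
$$

Taking positive parts and summing over $n\ge0$ proves (5).

Since $|t|=2t_+-t$, it follows from (5) that

$$
V_k(\mathcal Mf)\le(6T+4)V_k(f)+\mathcal Mf(k)-\mathcal Mf(+\infty).
$$

Now let $f_j\to f$ in $BV(\mathbb Z)$. Then $f_j\to f$ uniformly, so $\mathcal Mf_j\to\mathcal Mf$ uniformly. Applying the last inequality to $f_j$ gives

$$
\limsup_{j\to\infty}V_k(\mathcal Mf_j-\mathcal Mf)\le(6T+4)V_k(f)+2V_k(\mathcal Mf),
$$

and the right side tends to $0$ as $k\to\infty$. The left tail is handled by reflection. Finally, the variation of $\mathcal Mf_j-\mathcal Mf$ on $[-k,k]$ and its limit at $-\infty$ both tend to $0$ by uniform convergence. ∎
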